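\documentclass[twoside,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Second-Order Differential Equations with Movable Algebraic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For an arbitrary second-order algebraic differential equation, a necessary and sufficient condition is given for all movable singularities reached along rectifiable curves to be algebraic. For polynomial systems in two variables the condition is a finite algebraic test. When it fails, non-algebraic singularities occur at a dense set of points. It is also shown that the Hamiltonian structure in Kecker's theorem on movable singularities is necessary.
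\end{abstract}

\section{Introduction}
\noindent By a theorem of P. Painlev\'e, the solutions of a first-order algebraic differential equation have only algebraic singularities outside a set of fixed points determined by the equation. For second-order equations this is false, as the functions $\log(z-c)$ and $\exp(1/(z-c))$ show. The problem of recognising the second-order equations whose movable singularities are nevertheless algebraic goes back to Painlev\'e's Stockholm lectures \cite{painleve}, see also \cite{kimura,murata}.

R. Smith \cite{smith} found that the length of the curve leading to the singularity matters. For a class of Li\'enard equations he proved that curves of finite length lead to algebraic singularities, while curves of infinite length can lead to accumulation points of these. The absence of non-algebraic movable singularities on curves of finite length is now called the quasi-Painlev\'e property. It was established by S. Shimomura \cite{shimomura2,shimomura3} for two sequences of equations generalising $P_I$ and $P_{II}$, and by G. Filipuk and R. Halburd \cite{fh1,fh2,fh3} for equations $y''=P(z,y)$ and for certain Li\'enard and rational equations. T. Kecker \cite{kecker} proved it for the Hamiltonian systems with
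\begin{equation}
\label{kecker}
H = c_1(z) y_1^{M+1} + c_2(z) y_2^{N+1} + \text{terms of lower weight},
\end{equation}
provided that they have enough formal Puiseux series solutions, and asked for a classification of the movable singularities of wider classes of equations. Further families have since been studied by means of blow-ups, in the manner of K. Okamoto \cite{okamoto}, by Kecker, Filipuk, A. Stokes and M. Dell'Atti \cite{kf,fs,dk1,dk2}. In these works the property is proved by constructing, for the class at hand, an auxiliary function which stays bounded along the curve.

In this article we characterise the quasi-Painlev\'e property for all second-order algebraic equations, with no assumption on their form or degree (Theorem \ref{main}). The property holds if and only if an auxiliary function exists, and this happens if and only if a compact curve attached to the equation carries a closed logarithmic form of a certain kind. For polynomial systems the criterion is finite and algebraic (Corollary \ref{finite}). It differs from the test by formal series in both directions. The equation $y''=y^6+yy'$ has all the expected Puiseux series solutions but does not have the property, and there are quadratic systems with irrational resonances which do have it. More generally, a perturbation of lower weight of the leading part of (\ref{kecker}) can have the property only if it is Hamiltonian up to a rescaling (Theorem \ref{converse}).

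The main point is the necessity of the criterion. Near the compact curve, a solution at distance $|x|$ runs through a given loop while $z$ moves by $O(|x|^m)$. An obstruction of order $\kappa$ to the existence of the auxiliary function yields a loop which adds a constant to $x^{-\kappa}$. Repeating the loop drives $x$ to $0$, and the total length $\sum n^{-m/\kappa}$ is finite exactly when $\kappa<m$. Thus only finitely many obstructions matter, and each of them produces a non-algebraic singularity.

Several of the tools come from the theory of foliations. Lemma \ref{reduction} is a version with a parameter of the reduction theorem of A. Seidenberg \cite{seidenberg}; for general three-dimensional foliations see \cite{mp}. We prove it directly, by the Newton polygon method \cite{fine}. The construction of first integrals from holonomy goes back to J.-F. Mattei and R. Moussu \cite{mm}, and our obstruction classes are modelled on those of T. Ueda \cite{ueda}. Holonomy along polar curves was used by A. Guillot and J. Rebelo \cite{gr,guillot} to study single-valued solutions of autonomous equations.

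\section{Second-order equations and their polar curves}
\label{setup}
\noindent Let $\Omega \subset \mathbf{C}$ be a domain and let $k$ be an algebraic closure of the field of meromorphic functions on $\Omega$. We consider an equation
\begin{equation}
\label{scalar}
F(z,y,y',y'')=0,
\end{equation}
where $F$ is an irreducible polynomial over $k$ which involves $y''$, or a system
\begin{equation}
\label{system}
y_1' = R_1(z,y_1,y_2), \qquad y_2' = R_2(z,y_1,y_2),
\end{equation}
with $R_1,R_2 \in k(y_1,y_2)$. Suppose that a solution is continued along a curve $\gamma$ up to, but not including, its endpoint $z_\infty$. We call the singularity at $z_\infty$ \textit{algebraic} if, near the end of $\gamma$, the solution is given by a convergent Laurent series in a root of $z-z_\infty$. This includes poles and regular points. The equation has the \textit{quasi-Painlev\'e property} if there is a discrete set $\Phi \subset \Omega$ such that the singularity is algebraic whenever $\gamma$ has finite length and $z_\infty \in \Omega \setminus \Phi$.

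The dependent variables generate a field of transcendence degree two over $k$, on which the equation defines a derivation $\delta$ extending $d/dz$. A \textit{model} is a smooth projective surface $S$ over $k$ with this function field. If $x,v$ are local parameters at $p \in S$, then $\delta$ maps the local ring $\cO_p$ into the fractional ideal $(1,\delta x,\delta v)$. Let $s$ be the least common denominator of $\delta x$ and $\delta v$. The equations $s=0$ define the \textit{polar divisor} $D$, and
\begin{equation*}
\theta = s\,\delta
\end{equation*}
is a derivation of $\cO_p$. A component $x=0$ of $D$ is \textit{invariant} if $x$ divides $\theta x$. The point $p$ is \textit{singular} if $s$, $\theta x$ and $\theta v$ all vanish at $p$. There are finitely many singular points. At each of them $\theta$ acts $k$-linearly on $\mathfrak{m}_p/\mathfrak{m}_p^2$, with eigenvalues $\alpha,\beta \in k$. The point is \textit{simple} if these are not both zero and their quotient is not a positive rational number. We call the model \textit{reduced} if $D$ has simple normal crossings, every singular point is simple, and no singular point lies on a non-invariant component of $D$. By Lemma \ref{reduction} below, any model becomes reduced after finitely many blow-ups.

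Fix a reduced model. It is defined over a finite branched covering of $\Omega$. After removing the points above a discrete set $\Phi$, we obtain a connected Riemann surface $\Omega'$ with local coordinate $z$, and a smooth family of surfaces $S_z$, $z \in \Omega'$. We take $\Phi$ so large that the components of $D$ have irreducible fibres with normal crossings, that the fibres of non-invariant components are non-invariant, that the singular points form disjoint sections, and that non-zero eigenvalues have no zeros. On the total space, $\theta$ is a holomorphic vector field with $\theta z = s$. The solutions of the equation are its integral curves, apart from those lying in a fixed hypersurface. The latter satisfy one of finitely many equations of order at most one, so Painlev\'e's theorem applies to them, and we add their fixed singularities to $\Phi$.

Let $\Delta$ be the union of the invariant components $C_i$ of $D$, and let $m_i \geq 1$ be their multiplicities in $D$. We write $\sigma$ for a local equation of $\sum m_iC_i$. Thus $\sigma$ divides $s$, and the two agree up to a unit near the singular points. At a singular point on the component $x=0$ we have $\theta x = Ax$. We let $\alpha$ be the value of $A$ there and $\beta$ the other eigenvalue. The point is a \textit{saddle} if $\alpha\beta \neq 0$ and $\beta/\alpha$ is a negative real constant. Our first condition is:
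\begin{itemize}
\item[(A)] Every singular point is a saddle, or is a smooth point of $\Delta$ with $\alpha=0$.
\end{itemize}
Through a saddle which is a smooth point of $\Delta$ there passes an invariant surface transverse to $\Delta$, its \textit{separatrix} (Lemma \ref{coordinates}). Let $\Lambda$ be the union of $\Delta$ and these separatrices, and let $\cE$ be the sheaf of $1$-forms on the surfaces $S_z$ which have logarithmic poles on $\Lambda$ and depend holomorphically on $z$. The exterior derivative along $S_z$ and contraction with $\theta$ are well defined modulo $\sigma$. The second condition refers to a disc $V \subset \Omega'$:
\begin{itemize}
\item[(B)] Over $V$ there is a section $\eta$ of $\cE/\sigma\cE$ along $\Delta$, with $d\eta=0$ and $\eta(\theta)=0$, whose residues along the $C_i$ are positive constants $a_i$ and whose periods are purely imaginary.
\end{itemize}
The meaning of this is as follows. In a chart $U_p$ meeting $C_i=\{x=0\}$, termwise integration of $\eta$ gives a primitive
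\begin{equation}
\label{primitive}
w_p = a_i \log x + b \log v + \psi_p,
\end{equation}
with $\psi_p$ holomorphic. The term $b\log v$ occurs only at saddles, where $v=0$ is the second branch of $\Lambda$ and $a_i\alpha+b\beta=0$, so that $b>0$. Two primitives differ by $c_{pq}(z)+O(\sigma)$, and we say that the periods are imaginary if the primitives can be chosen with $\re c_{pq}=0$. So (B) states that there are functions (\ref{primitive}) with
\begin{equation}
\label{afi}
\theta w_p = O(\sigma), \qquad w_q - w_p = \text{imaginary constant} + O(\sigma).
\end{equation}

\begin{theorem}
\label{main}
For an equation (\ref{scalar}) or (\ref{system}), and any reduced model of it, the following are equivalent.
\begin{itemize}
\item[(i)] The equation has the quasi-Painlev\'e property.
\item[(ii)] Condition (A) holds, and (B) holds over some disc.
\item[(iii)] Condition (A) holds, and over a neighbourhood of each point of $\Omega'$ there is a continuous function $W \geq 0$, defined near $\Delta$ and with zero set $\Lambda$, such that $|d \log W| \leq C|dz|$ along all solutions.
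\end{itemize}
If these conditions fail, the points at which some solution has a non-algebraic singularity, at the end of a curve of finite length, are dense in $\Omega$.
\end{theorem}

\begin{remark}
The residue theorem on $C_i$, in the form used by Camacho and Sad \cite{cs}, gives $(\sum_j a_jC_j)\cdot C_i = -\sum b \leq 0$, the last sum being over the separatrices meeting $C_i$. Hence the quasi-Painlev\'e property forces the intersection form on $\Delta$ to be negative semi-definite, as it is on the vertical leaves of the Painlev\'e equations \cite{okamoto}.
\end{remark}

For the second result let $MN \geq 2$, and give $y_1$ and $y_2$ the weights $N+1$ and $M+1$. Consider
\begin{equation}
\label{perturbed}
\begin{aligned}
y_1' &= (N+1)c_2(z)y_2^N + P_1(z,y_1,y_2), \\
y_2' &= -(M+1)c_1(z)y_1^M + P_2(z,y_1,y_2),
\end{aligned}
\end{equation}
where $c_1c_2 \not\equiv 0$ and $P_1$, $P_2$ are polynomials with analytic coefficients, of lower weight than $y_2^N$ and $y_1^M$, respectively.

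\begin{theorem}
\label{converse}
If the system (\ref{perturbed}) has the quasi-Painlev\'e property, then $\partial P_1/\partial y_1 + \partial P_2/\partial y_2$ is a function $c(z)$ of $z$ alone. The substitution $y_1 = e^{\int c\,dz}\,\tilde{y}_1$ then turns it locally into a Hamiltonian system of the form (\ref{kecker}).
\end{theorem}

\section{Preliminary lemmas}

\begin{lemma}
\label{reduction}
Every model becomes reduced after finitely many blow-ups.
\end{lemma}
\begin{proof}
We first arrange that the total transform of $D$ has simple normal crossings. From then on we blow up only singular points. At such a point $\theta$ lifts to a regular derivation tangent to the exceptional curve $E$. The new polar divisor is the pull-back of the old one minus $\ell E$, where $\ell \geq 0$ is the order to which the lift vanishes on $E$. A point of the total transform of the original $D$ will be called a \textit{corner} or \textit{free} according as it lies on two components or on one.

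Suppose that repeatedly blowing up the non-simple singular points does not terminate. By K\"onig's lemma there is an infinite chain $p_0,p_1,\dots$ of such points, each lying on the exceptional curve of its predecessor. We claim that some $p_n$ has a non-nilpotent linear part. At a corner $xv=0$, or a free point of $x=0$, put
\begin{equation*}
\mathfrak{a} = (1,\delta x/x,\delta v/v) \qquad \text{or} \qquad \mathfrak{a} = (1,\delta x/x,\delta v),
\end{equation*}
respectively. If $\mathfrak{a}$ is principal, say $\mathfrak{a}=(1/t)$, then one of the three generators multiplied by $t$ is a unit. If this is $t$ or $t\delta v$, the point is non-singular. If it is $t\delta x/x$, then $\theta x$ is a unit or a unit times $x$, and the point is non-singular or has a non-zero eigenvalue. The same holds for $t\delta v/v$. There are three cases.

\textit{All $p_n$ with $n$ large are corners.} The blow-ups are monomial, and they preserve $\mathfrak{a}$. After finitely many of them each generator is a Laurent monomial times a unit, and these monomials are ordered by divisibility. Then $\mathfrak{a}$ is principal.

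\textit{All $p_n$ with $n$ large are free.} The multiplicity of $D$ at $p_n$ is positive and drops by $\ell$ at each step, so eventually $\ell=0$. The curve $x=0$ through $p_n$ is then invariant. Write $\theta x = \alpha x + \cdots$ and $\theta v = \beta v + cx + \cdots$. In the chart $v=xv_1$ we have $\theta v_1 = c+(\beta-\alpha)v_1$ on $E$. This polynomial is not identically zero, because $\ell=0$, and it vanishes at $p_{n+1}$. So $\alpha \neq \beta$.

\textit{Both kinds occur infinitely often.} At a free point $p$ write $\mathfrak{a} = x^{-g}(x^g,A,B)$, where $A=x^g\delta x/x$, $B=x^g\delta v$ and $g \geq 0$ is minimal such that $A$ and $B$ are regular. Let $\mu_p$ be the least order of $x^g$, $A$, $B$ on $x=0$. Let $q$ be the first free point of the chain which follows $p$ and is separated from it by a corner. We show that $\mu_q \leq \mu_p/2$. Then $\mu$ eventually vanishes, and $\mathfrak{a}$ is principal.

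Choose $v$ so that $v=0$ passes through the free points from $p$ up to the next corner. The blow-ups leading to $q$ are then monomial. The curve through $q$ corresponds to coprime weights $d \geq 2$ for $x$ and $e \geq 1$ for $v$, and $q$ is a point where its coordinate $v^d/x^e$ is finite and non-zero. At $q$ we have $\mathfrak{a}=x^{-g}(x^g,A,B/v)$. Take one of these three generators of least weighted order, and suppose that the exponents of $v$ in its initial form lie in an interval of length $r$. Then $\mu_q \leq r/d$, so it suffices to obtain $r \leq \mu_p$. All exponents of $v$ are at least $-1$, and they are non-negative for $x^g$ and $A$. If $\mu_p$ is attained by $B$, the least weighted order is at most $e(\mu_p-1)$, so the exponents are at most $\mu_p-1$. Otherwise $\mu_p$ is attained by $x^g$ or $A$, which has weighted order at most $e\mu_p$. If this generator has least weighted order we choose it, and the exponents lie in $[0,\mu_p]$. If not, the least order is smaller than $e\mu_p$ and the exponents lie in $[-1,\mu_p-1]$. This proves the claim.

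Now let the eigenvalues $(\alpha,\beta)$ be not both zero. If $\alpha \neq \beta$, a blow-up produces two singular points, with eigenvalues $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$. If $\alpha=\beta$, it produces no singular point when the linear part is diagonal, and one with eigenvalues $(\alpha,0)$ otherwise. By Euclid's algorithm the chain is finite, a contradiction. The same formulae show that simple points give rise only to simple points.

Finally, let a non-invariant component $v=0$ pass through a singular point. The order of $\theta v$ on $v=0$ is finite there and drops with each blow-up, while the new exceptional curves are invariant. So finitely many further blow-ups separate this component from the singular points.
\end{proof}

From now on the model is reduced, and we work in analytic coordinates $(z,x,v)$ on the total space. The next lemma is due in substance to Painlev\'e.

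\begin{lemma}
\label{painleve}
If a solution, continued along a curve ending at $z_\infty \in \Omega'$, has a cluster point $p \notin \Delta$, then its singularity is algebraic.
\end{lemma}
\begin{proof}
The field $\theta$ does not vanish at $p$. The function $z$ is not constant on the leaf through $p$, for otherwise this leaf would be part of an invariant component of $D$. Straighten $\theta$ and apply the Weierstrass preparation theorem. We obtain a neighbourhood of $p$ in which $z$ maps every local leaf properly, with finite degree, onto a fixed disc about $z_\infty$. Once the rest of the curve lies in this disc and the solution has entered the neighbourhood, it stays on one local leaf. It is therefore a branch of an algebroid function in the disc.
\end{proof}

\begin{lemma}
\label{flowbox}
Near a non-singular point of $C_i=\{x=0\}$, the field $\theta$ has first integrals $X$ and $Z$ such that $X/x$ is a unit and $Z=z+O(\sigma)$. If $w=a\log x+\psi$, with $a>0$ constant and $\psi$ holomorphic, satisfies $\theta w=O(\sigma)$, then
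\begin{equation}
\label{expansion}
w = a\log X + \sum_{j=0}^{m_i-1} g_j(Z)X^j + O(\sigma).
\end{equation}
If $\tilde{w}$ is a second such function with the same $a$, then
\begin{equation}
\label{transition}
\tilde{w}-w = \sum_{j=0}^{m_i-1} f_j(z)\, e^{jw/a} + O(\sigma).
\end{equation}
Here the $f_j$ and $g_j$ are holomorphic.
\end{lemma}
\begin{proof}
We have $\theta x=O(x)$ and $\theta z=O(\sigma)$, hence $\theta v \neq 0$. Take the first integrals which equal $x$ and $z$ on a surface $v=\text{const}$. In the coordinates $(Z,X,v)$, the $v$-derivative of $w-a\log X$ is $O(X^{m_i})$, which gives (\ref{expansion}). Subtracting two such expansions and expressing $X$ in terms of $e^{w/a}$ gives (\ref{transition}).
\end{proof}

\begin{lemma}
\label{coordinates}
Consider a singular point, at which $\theta x=Ax$. If $\alpha \neq 0$ and $\beta/\alpha$ is not a positive integer at $z_0$, then near $z_0$ we can choose $v$ with $\theta v=Bv$. If it is a smooth point of $\Delta$ with $\alpha=0$, we can choose $v$ with $\theta v=Bv+O(\sigma)$.
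\end{lemma}
\begin{proof}
At a point on two components of $\Delta$, let $v=0$ be the second one. At a smooth point with $\alpha \neq 0$, the leaves satisfy
\begin{equation*}
x\frac{dv}{dx} = \frac{\beta}{\alpha}v + O(x)+O(v^2), \qquad x\frac{dz}{dx} = \frac{s}{A}.
\end{equation*}
This is a Briot--Bouquet system with eigenvalues $\beta/\alpha$ and $0$. As neither is a positive integer, it has a unique holomorphic solution with $v(0)=0$ and $z(0)=c$, which depends holomorphically on $c$. These solutions sweep out an invariant surface transverse to $\Delta$, and we take it as $v=0$. If $\alpha=0$, replace $v$ by $v-\sum_{0<j<m_i}\phi_j(z)x^j$. The condition at order $x^j$ determines $\beta\phi_j$ from the preceding coefficients, and $\beta \neq 0$.
\end{proof}

\section{Curves ending in non-algebraic singularities}
\label{curves}
\noindent Let $\cN \subset \Omega'$ be the closure of the set of points at which some solution has a non-algebraic singularity at the end of a curve of finite length. By the \textit{length} of an arc in a leaf of $\theta$ we always mean the length of its projection to the $z$-plane.

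\begin{lemma}
\label{iteration}
Let $T$ be a surface transverse to $\theta$ at a non-singular point $p$ of $\Delta$ over $z_0$, and let $u$ be a holomorphic function on $T$ with zero set $T \cap \Delta$. Suppose that every point of $T\setminus\Delta$ close to $p$ is joined to a point of $T$ by an arc in a leaf, which avoids $D$ and leaves a fixed neighbourhood of $p$. Let $L$ be the length of the arc, and $u$, $u_1$ the values of the function at its ends. Suppose that, for some constants $\varepsilon>0$ and $c \neq 0$, one of the following holds for all these arcs:
\begin{itemize}
\item[(a)] $|u_1| \leq (1-\varepsilon)|u|$ and $L=O(|u|^\varepsilon)$,
\item[(b)] $|u_1^{-1}-u^{-1}-c| \leq |c|/2$ and $L=O(|u|^{1+\varepsilon})$.
\end{itemize}
Then $z_0 \in \cN$.
\end{lemma}
\begin{proof}
Join the arcs one after another, and let $u_0,u_1,u_2,\dots$ be the successive values. In case (a) they decay geometrically, and the total length is $O(|u_0|^\varepsilon)$. In case (b) start with $\re(1/cu_0) \geq n_0$, where $n_0$ is large. Then $\re(1/cu_n) \geq n_0+n/2$, and the total length is $O(n_0^{-\varepsilon})$. In both cases $z$ stays close to $z_0$, so the process continues indefinitely and gives a curve of finite length. The solution has no limit along this curve, so the singularity at its end is not algebraic.

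The starting points form an open subset of $T$. Hence the solution can be chosen outside any given hypersurface, and poles of the original dependent variables can be avoided by small detours. The same remark applies to the curves in the next lemma.
\end{proof}

In the rest of this section and in Section \ref{integral} we fix a point $z_* \in \Omega'$ and assume that
\begin{equation}
\label{standing}
z_* \text{ is not an interior point of } \cN.
\end{equation}
We work over a disc about $z_*$, which will be shrunk finitely many times. Since $\cN$ is closed, (\ref{standing}) has the following consequence: a holomorphic or harmonic function on this disc vanishes identically if all points where it is non-zero belong to $\cN$.

\begin{lemma}
\label{conditionA}
Condition (A) holds.
\end{lemma}
\begin{proof}
Suppose that it fails at some singular point. Exchanging the two branches of $\Delta$ if necessary, we may assume $\alpha \neq 0$. The quotient $\lambda=\beta/\alpha$ is neither a negative constant nor a positive rational constant. So $\lambda(z_0) \notin \mathbf{R}$ for a dense set of points $z_0$, or $\lambda$ is a positive irrational constant, or $\lambda \equiv 0$. Near $z_0$ we have $\theta x=Ax$ and $\theta v=Bv$ by Lemma \ref{coordinates}. We follow the flow of $e^{i\phi}\theta$ in real time $\tau$, starting with $x$ and $v$ small and non-zero.

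In the first two cases choose $\phi$ so that $e^{i\phi}\alpha(z_0)$ and $e^{i\phi}\beta(z_0)$ have negative real parts. Then $x$ and $v$ tend to $0$ exponentially. In the third case $B=b(z)v^n+O(v^{n+1})+O(x)$ with $n \geq 1$, and we take $z_0$ with $b(z_0) \neq 0$. Choose $\phi$ with $e^{i\phi}\alpha(z_0)<0$. Then $x$ decays exponentially, and $t=v^{-n}$ satisfies
\begin{equation*}
\frac{dt}{d\tau} = -ne^{i\phi}\big(b(z)+O(v)+O(xt)\big).
\end{equation*}
Start with $t$ a large positive multiple of $-e^{i\phi}b(z_0)$ and with $|xt|$ small. Then $t$ tends to infinity linearly within a narrow sector, and $|xt|$ decreases.

In all cases $x,v \to 0$, and the length $\int|s|\,d\tau$ is finite and as small as we please. Let $z_\infty$ be the endpoint. If the singularity were algebraic, $x$ and $v$ would vanish to positive rational orders in $z-z_\infty$. Then $B/A = d\log v/d\log x$ would tend to a positive rational number. But it tends to $\lambda(z_\infty)$, which is not one. So a dense set of points $z_0$ lies in $\cN$, contrary to (\ref{standing}).
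\end{proof}

\begin{lemma}
\label{local}
Near every singular point there is a function $w=a\log x+b\log v+\psi$, with $\psi$ holomorphic and constants $a>0$, $b \geq 0$ satisfying $a\alpha+b\beta=0$, such that $\theta w=O(\sigma)$.
\end{lemma}
\begin{proof}
By (A) such constants exist, and $\beta \neq 0$. Use the coordinates of Lemma \ref{coordinates}, and write $\sigma=x^mv^{m'}$, with $m'=0$ at a smooth point of $\Delta$. Put $\hat{\theta}=\theta/B$. The function $\hat{\theta}(a\log x+b\log v)=aA/B+b$ is holomorphic and vanishes at $x=v=0$. Modulo $\sigma$, the operator $\hat{\theta}$ commutes with functions of $z$, and it multiplies $x^jv^l$ by $l-jb/a$ up to terms of higher degree. By induction on the degree we find a formal series $\psi$, without constant term, such that
\begin{equation}
\label{normalform}
\hat{\theta}w = R + O(\sigma).
\end{equation}
Here $R$ is a combination, with coefficients holomorphic in $z$, of the finitely many monomials $x^jv^l \neq 1$ which have $(j,l)$ proportional to $(a,b)$ and are not divisible by $\sigma$.

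We may omit from $\psi$ all monomials divisible by $\sigma$. For $j<m$, the coefficient $\psi_j(z,v)$ of $x^j$ satisfies a linear equation
\begin{equation*}
v\frac{\partial\psi_j}{\partial v} + j\,\frac{A}{B}\Big|_{x=0}\,\psi_j = h_j,
\end{equation*}
where $h_j$ is holomorphic if $\psi_0,\dots,\psi_{j-1}$ are. This equation has a regular singular point with constant exponent, so its formal solution converges, uniformly in $z$. The same applies to the coefficient of $v^l$ for $l<m'$. Hence $\psi$ is holomorphic.

It remains to show that $R=0$. Otherwise let $\rho(z)x^jv^l$ be its lowest term, and take $z_0$ with $\rho(z_0) \neq 0$. We have $j<m$ or $l<m'$. Suppose that $j<m$; in the other case exchange $x$ and $v$, which multiplies the right side of (\ref{normalform}) by the unit $B/A$. Put $u=e^{jw/a}=x^jv^le^{j\psi/a}$, and let $v$ run once round a small circle $|v|=r$, with $x$ much smaller than $r$. Along the corresponding arc,
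\begin{equation*}
\frac{d(u^{-1})}{d\log v} = -\frac{j}{a}\Big(\rho(z)e^{-j\psi/a}+O(x)\Big),
\end{equation*}
and $e^{-j\psi/a}$ is close to $1$. The length of the arc is $O(|x|^m)=O(|u|^{m/j})$. So Lemma \ref{iteration}(b) applies with $c=-2\pi i j\rho(z_0)/a$, and $z_0 \in \cN$. By (\ref{standing}) we get $\rho \equiv 0$, a contradiction.
\end{proof}

\section{An approximate first integral}
\label{integral}
\noindent We now patch the local functions together, still under the assumption (\ref{standing}). Call a point of $\Delta$ \textit{special} if it is singular or lies on a non-invariant component of $D$. Cover $\Delta$, over a small disc about $z_*$, by finitely many charts $U_p$. We require that each special point is the centre of one chart and lies in the closure of no other, and that the overlap of two charts meets $\Delta \cap S_z$ in a disc or not at all. At saddles we take the chart so small that $\re(B/A)<0$ in it.

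In a chart centred at a singular point let $w_p$ be given by Lemma \ref{local}. In any other chart let $w_p=\log X$, with $X$ as in Lemma \ref{flowbox}. In all cases
\begin{equation}
\label{bounded}
\delta w_p \text{ is holomorphic in } U_p,
\end{equation}
and this will be preserved by the modifications below. We put $W_p=|e^{w_p}|$.

In each overlap choose a base point on $\Delta$ and a transversal through it. A \textit{step} is a path in $\Delta \cap U_p$ between two base points. It avoids the special point, unless it passes from one branch of $\Delta$ to the other. A \textit{chain} is a sequence of consecutive steps.

\begin{lemma}
\label{follow}
Given a step in $U_p$, every point of the first transversal at which $W_p$ is small and non-zero is joined to the second transversal by an arc in a leaf, which follows the step and avoids $D$. Its length is $O(W_p^{\,t}|\log W_p|)$, where $t$ is the least value of $m/a$ over the branches of $\Delta$ used by the step, $m$ being the multiplicity of the branch and $a$ the coefficient of its logarithm in $w_p$. The change of $w_p$ along the arc is of the same order.
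\end{lemma}
\begin{proof}
The last statement follows from (\ref{bounded}). If the step stays on the branch $x=0$, use $v$ as the independent variable. Then $dx/dv=O(x)$ and $dz/dv=O(x^m)$, and $W_p$ is comparable to $|x|^a$.

Suppose that the step passes from $x=0$ to $v=0$, with $\sigma=x^mv^{m'}$. Let $x$ move radially outwards until it has the modulus of the second base point, and then along a circle to that point. On the radial part $|v|$ decreases, since $\re(B/A)<0$, and the total variation of $\log x$ is $O(|\log W_p|)$. As long as the length stays small, $|x|^a|v|^b$ is comparable to the initial value of $W_p$, by (\ref{bounded}). We may assume $|x|,|v| \leq 1$, so that $|\sigma| \leq (|x|^a|v|^b)^t$. The estimate now follows from $dz=(s/A)\,d\log x$.
\end{proof}

\begin{lemma}
\label{conditionB}
Condition (B) holds over a disc about $z_*$.
\end{lemma}
\begin{proof}
We modify the $w_p$ in three stages until (\ref{afi}) holds.

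\textit{Residues.} On an overlap, $\log W_q$ equals a positive constant times $\log W_p$, up to a bounded term. By Lemma \ref{follow}, going round a closed chain replaces $\log W_p$ by $\rho\log W_p+O(1)$, where $\rho$ is the product of these constants. If $\rho \neq 1$, we may reverse the chain so that $\rho>1$. Then Lemma \ref{iteration}(a) applies with $u=x$, for every $z_0$ in the disc. Hence $\rho=1$ for all closed chains. After multiplying each $w_p$ by a positive constant, the logarithm of the equation of $C_i$ has the same coefficient $a_i$ in all charts. By (\ref{transition}), on an overlap lying on $C_i$,
\begin{equation}
\label{cocycle}
w_q-w_p = f_{pq,0}(z) + \sum_{j=1}^{m_i-1} f_{pq,j}(z)\,e^{jw_p/a_i} + O(\sigma).
\end{equation}

\textit{Periods.} Going round a closed chain now adds $h(z)+o(1)$ to $\log W_p$, where $h$ is the sum of the harmonic functions $\re f_{pq,0}$ along the chain. If $h(z_0) \neq 0$, then Lemma \ref{iteration}(a) applies to the chain or to its reverse, with $u=e^{w_p/a_i}$. Hence $h \equiv 0$. By adding holomorphic functions of $z$ to the $w_p$, chosen along a spanning tree of the graph of overlaps, we achieve $\re f_{pq,0}=0$. The $f_{pq,0}$ are then imaginary constants. All the $W_p$ are now comparable on overlaps, and we write $W$ for any of them.

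\textit{Higher terms.} Say that the $j$th term of the sum in (\ref{cocycle}) has \textit{order} $j/a_i$; it is $O(W^{j/a_i})$. Only finitely many orders can occur. Let $\kappa$ be the least order of a non-zero term. It suffices to remove all terms of order $\kappa$ without creating terms of lower order.

Such terms occur only on the components $C_i$ for which $\kappa a_i$ is an integer less than $m_i$. Consider only overlaps and chains on these components, one connected part of their union at a time. In each chart involved put $\xi_p=e^{-\kappa w_p}$. This function is single-valued, with holomorphic reciprocal, unless $\Lambda$ has a second branch in the chart whose coefficient $b$ satisfies $\kappa b \notin \mathbf{Z}$. In that case we call the chart \textit{marked}, and we fix a branch of $\xi_p$ at each base point. In a marked chart, a step going once round the special point multiplies $\xi_p$ by a constant of modulus $1$ which is different from $1$.

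By (\ref{cocycle}), on an overlap we have
\begin{equation}
\label{affine}
\xi_q = \zeta_{pq}\,\xi_p + \tau_{pq}(z) + O(W^\varepsilon)
\end{equation}
for some $\varepsilon>0$. Here $\zeta_{pq}$ is a constant of modulus $1$, and $\tau_{pq}$ is a non-zero constant multiple of the coefficient of order $\kappa$. On our components $m_i/a_i>\kappa$. So by Lemma \ref{follow} a step has length $O(W^{\kappa+\varepsilon})$, and it changes $\xi_p$ by $O(W^\varepsilon)$, apart from the change of branch. Consequently a chain acts on $\xi$, up to an error $O(W^\varepsilon)$, by an affine map
\begin{equation*}
\xi \mapsto \zeta\xi+\tau(z), \qquad |\zeta|=1,
\end{equation*}
with $\zeta$ constant and $\tau$ holomorphic. The maps belonging to closed chains at a given base point form a group $\mathcal{A}$.

If an element of $\mathcal{A}$ has $\zeta=1$ and $\tau(z_0) \neq 0$, then Lemma \ref{iteration}(b) applies with $u=1/\xi$, and $z_0 \in \cN$. By (\ref{standing}), the only element with $\zeta=1$ is therefore the identity. In particular $\mathcal{A}$ is abelian. It has a common fixed point $\phi(z)$, holomorphic in $z$: take the fixed point of any element with $\zeta \neq 1$, or $\phi=0$ if the group is trivial. Transporting $\phi$ along chains gives functions $\phi_p(z)$ with
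\begin{equation*}
\phi_q=\zeta_{pq}\phi_p+\tau_{pq}.
\end{equation*}
In a marked chart $\phi_p=0$, since it is fixed by a non-trivial rotation about $0$. In the other charts replace $w_p$ by
\begin{equation*}
w_p-\kappa^{-1}\log\big(1-\phi_p(z)/\xi_p\big).
\end{equation*}
The correction is holomorphic near $\Delta$, it is $O(W^\kappa)$, and it preserves (\ref{bounded}). It replaces $\xi_p$ by $\xi_p-\phi_p$, so that (\ref{affine}) now holds with $\tau_{pq}=0$. Thus all terms of order $\kappa$ have been removed, and no terms of lower order have been created on any overlap.

After finitely many repetitions the sum in (\ref{cocycle}) has disappeared, which is (\ref{afi}).
\end{proof}

\section{Proof of Theorem 1}

\begin{lemma}
\label{auxiliary}
If (A) holds and (B) holds over a disc $V$, then a function $W$ as in (iii) exists over a neighbourhood of each point of $V$.
\end{lemma}
\begin{proof}
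Take charts as in Section \ref{integral} and primitives satisfying (\ref{afi}). In a chart without singular points, replace $w_p$ by the right side of (\ref{expansion}) without the error term. This changes $w_p$ by $O(\sigma)$ and makes it an exact first integral. In the other charts $s/\sigma$ is a unit. So $\delta w_p$ is holomorphic in every chart.

Let $\chi_p$ be a smooth partition of unity near $\Delta$, subordinate to the charts, and put
\begin{equation*}
\log W = \sum_p \chi_p \re w_p.
\end{equation*}
Then $W$ is continuous and has zero set $\Lambda$. In $U_q$ we have, along a solution,
\begin{equation*}
d\log W = \sum_p \chi_p \re(\delta w_p\,dz) + \sum_p \re(w_p-w_q)\,d\chi_p.
\end{equation*}
The first sum is $O(|dz|)$. The forms $d\chi_p$ are supported in the overlaps, where $s/\sigma$ is a unit, and there $|d\chi_p| \leq C|dz|/|\sigma|$. By (\ref{afi}) the second sum is also $O(|dz|)$.
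\end{proof}

\begin{lemma}
\label{sufficient}
If (A) holds and $W$ exists over a disc $V$, then $V \cap \cN=\emptyset$.
\end{lemma}
\begin{proof}
Let a solution be continued along a curve of finite length ending at $z_\infty \in V$. By Lemma \ref{painleve} we may assume that all its cluster points lie on $\Delta$. Then a final part of the solution lies in the domain of $W$, and $W \to 0$ along it. If $W$ were positive at one point of this part, the inequality $|d\log W| \leq C|dz|$ would keep it bounded away from $0$. So $W$ vanishes on the final part, and the solution lies in a separatrix $v=0$ and tends to the saddle. On the separatrix, $\theta/x$ is a holomorphic vector field without zeros, and $z$ is not constant on its leaves. The proof of Lemma \ref{painleve} now shows that the singularity is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $z_*$ is not an interior point of $\cN$, then (A) and (B) hold near $z_*$ by Lemmas \ref{conditionA} and \ref{conditionB}. Lemmas \ref{auxiliary} and \ref{sufficient} then give $z_* \notin \cN$. So $\cN$ is open as well as closed. As $\Omega'$ is connected, either $\cN=\emptyset$ or $\cN=\Omega'$.

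If $\cN=\emptyset$, then (i) holds, and so do (ii) and (iii) by the lemmas just quoted. If $\cN=\Omega'$, then non-algebraic singularities are dense, so (i) fails, and (ii) and (iii) fail by Lemmas \ref{auxiliary} and \ref{sufficient}.
\end{proof}

\section{Polynomial systems}

\begin{corollary}
\label{finite}
A system (\ref{system}) with polynomial right sides has the quasi-Painlev\'e property if and only if (A) holds and a certain finite system of linear equations over $k$ has a solution. This system is obtained from the coefficients by algebraic operations and differentiation. In particular, the property is decidable for coefficients in $\overline{\mathbf{Q}}(z)$.
\end{corollary}
\begin{proof}
Start from the model $\mathbf{P}^2$. All blow-ups of Lemma \ref{reduction} take place over the line at infinity, so $\Delta$ is a disjoint union of trees of rational curves. The real parts of the $c_{pq}$ form a \v{C}ech cocycle on $\Delta$, and $H^1(\Delta,\mathbf{R})=0$. Hence the condition on the periods is void.

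The sheaf $\cE/\sigma\cE$ is coherent on the projective curve $\sum m_iC_i$. It depends on the separatrices only through finite jets, which are determined recursively over $k$. Its sections form a finite-dimensional vector space over $k$. By GAGA and base change, a basis of this space is also a basis for the holomorphic sections over any disc avoiding a discrete set. The equations $d\eta=0$ and $\eta(\theta)=0$ are $k$-linear. For each connected component of $\Delta$, add the equation stating that the residue along one of its curves is $1$. By (A) and the relations $a\alpha+b\beta=0$, all residues of a solution are then positive constants. So (B) holds over some disc exactly when this linear system is solvable. Over $\overline{\mathbf{Q}}(z)$ each of these steps, and each test on the eigenvalues, is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $g=MN-1$, $d=(M+1)(N+1)$ and $H_0=c_1y_1^{M+1}+c_2y_2^{N+1}$. The divergence $Q=\partial_1P_1+\partial_2P_2$ has weight less than $g$. Suppose that its part of highest weight, $Q_0=\sum q_{ij}(z)y_1^iy_2^j$, has positive weight $g-\kappa$, so that $1 \leq \kappa<g$. Let $Y$ and $Y_0$ be the primitives of $Q$ and $Q_0$ with respect to $y_1$ which vanish at $y_1=0$. The system can be written as
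\begin{equation*}
y_1'=\partial_2H+Y, \qquad y_2'=-\partial_1H,
\end{equation*}
where $H-H_0$ has weight less than $d$. Then $\delta H=\partial_zH+Y\partial_1H$.

Introduce $x$, $\xi_1$, $\xi_2$ by $H=x^{-d}$, $\xi_1=x^{N+1}y_1$ and $\xi_2=x^{M+1}y_2$. These variables satisfy a relation $H_0(z,\xi)+O(x)=1$. Where $c_1c_2 \neq 0$ it defines a smooth threefold near $x=0$, containing the affine curves $\Gamma_z=\{x=0,\ H_0=1\}$. The field $\theta=x^g\delta$ is holomorphic on it, with $\theta z=x^g$ and
\begin{equation*}
\theta\xi_1=\partial_2H_0+O(x), \quad \theta\xi_2=-\partial_1H_0+O(x), \quad \theta(x^{-\kappa})=\frac{\kappa}{d}\,Y_0\,\partial_1H_0+O(x).
\end{equation*}
So $\Gamma_z$ is a leaf. An arc which follows a closed loop in $\Gamma_z$ has length $O(|x|^g)$, and it changes $x^{-\kappa}$ by
\begin{equation}
\label{melnikov}
-\frac{\kappa}{d}\oint Y_0\,d\xi_2+O(x).
\end{equation}
The monomials of $Q_0$ have weight less than $MN-1$, which forces $i<M$ and $j<N$. The forms $\xi_1^{i+1}\xi_2^j\,d\xi_2$ with $0 \leq i<M$ and $0 \leq j<N$ are a basis of $H^1(\Gamma_z,\mathbf{C})$, see \cite{agv}. Hence, for every $z_0$ outside a discrete set, the period in (\ref{melnikov}) is non-zero for some loop. The proof of Lemma \ref{iteration}(b), with $u=x^\kappa$, gives a curve of finite length ending arbitrarily close to $z_0$, along which $\xi$ has no limit. At an algebraic singularity $\xi$ would have a limit. So the system does not have the quasi-Painlev\'e property.

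If $Q=c(z)$, the stated substitution makes the divergence zero and preserves the form (\ref{perturbed}). The system is then Hamiltonian, with $H$ as in (\ref{kecker}).
\end{proof}

\section{Low degree examples}

\subsection{Formal series are not sufficient}
The equation
\begin{equation*}
y''=y^6+yy'
\end{equation*}
is of the form (\ref{perturbed}) with $M=6$, $N=1$ and divergence $y$. Insert the series $y=\sum_{j \geq 0}C_j(z-z_0)^{(j-2)/5}$. Then $C_0^5=14/25$, and the recursion is
\begin{equation*}
(j+5)(j-14)\,C_j = \text{a polynomial in } C_0,\dots,C_{j-1},
\end{equation*}
in each monomial of which the indices add up to $j$ or $j-3$. For $j<14$ it follows that $C_j=0$ unless $3$ divides $j$. So the right side vanishes at $j=14$, and $C_{14}$ is arbitrary. The formal series required in \cite{kecker} thus exist at every point and for every leading coefficient. By Theorems \ref{main} and \ref{converse}, the equation nevertheless has non-algebraic singularities on curves of finite length, at a dense set of points.

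\subsection{Li\'enard equations}
\begin{corollary}
Let $f$ and $g$ be polynomials in $y$ of degrees $n \geq 1$ and $M$, with analytic coefficients. If $y''=f(z,y)y'+g(z,y)$ has the quasi-Painlev\'e property, then $M \leq n+1$ or $M=2n+1$.
\end{corollary}
\begin{proof}
For $M>2n+1$ apply Theorem \ref{converse} with $N=1$; the divergence is $f$. Suppose that $n+1<M<2n+1$, and put $e=2n+1-M$, so that $0<e<n$. In the chart $x=1/y$, $v=y'/y^{n+1}$ we have $\sigma=x^n$ and
\begin{equation*}
\theta x=-xv, \qquad \theta v=(f_n+O(x))v-(n+1)v^2+g_Mx^e+O(x^{e+1}),
\end{equation*}
where $f_n$ and $g_M$ are the leading coefficients. The origin is a singular point with $\alpha=0$ and $\beta=f_n$. The curve given by Lemma \ref{coordinates} is $v=-(g_M/f_n)x^e+\cdots$. Restricting (\ref{normalform}) to it shows that $R$ has a non-zero term in $x^e$. The proof of Lemma \ref{local}, which uses only this chart, then gives a dense set of non-algebraic singularities.
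\end{proof}
Apart from the quasi-homogeneous case $M=2n+1$, the degree restriction in the positive results of \cite{smith,fh2} is therefore not an artefact of the method.

\subsection{Irrational resonances}
Let $a,b>0$ be constants with $a+b=1$, and consider
\begin{equation}
\label{quadratic}
\begin{aligned}
y_1' &= y_1\big(ay_1+(1+b)y_2\big)+L_1, \\
y_2' &= y_2\big((1+a)y_1+by_2\big)+L_2,
\end{aligned}
\end{equation}
where $L_1$, $L_2$ are arbitrary affine functions of $y_1,y_2$ with analytic coefficients. The line at infinity $C$ is an invariant polar curve of multiplicity $1$. With $x=1/y_1$ and $v=y_2/y_1$,
\begin{equation*}
\theta x=-x\big(a+(1+b)v+O(x)\big), \qquad \theta v=v(1-v)+O(x).
\end{equation*}
The singular points $v=0,\infty,1$ have $\beta/\alpha=-1/a$, $-1/b$ and $1/2$. Blowing up the last one gives an invariant polar curve $E$ of multiplicity $1$. It carries one saddle, and at $E \cap C$ the linear part is scalar. Blowing up $E \cap C$ gives a non-invariant curve, and the model is then reduced.

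Thus $\Delta$ is the disjoint union of two rational curves of multiplicity $1$, and (A) holds. On each of them there is a unique section of $\cE/\sigma\cE$ with residue $1$ which annihilates $\theta$. In local coordinates it is $dx/x-(A/\theta v)\,dv$ restricted to $x=0$, so it is closed, and its periods are imaginary because the curve is rational. Hence every system (\ref{quadratic}) has the quasi-Painlev\'e property. This is so even when the resonances $-1/a$ and $-1/b$ are irrational.

\section{Summary and Outlook}
\noindent We have characterised the second-order algebraic differential equations whose movable singularities on curves of finite length are algebraic. The method of auxiliary functions turns out to be complete: a suitable function exists for every equation with this property, and each obstruction to its existence produces non-algebraic singularities. For polynomial systems the criterion is algebraic. In general it includes a condition on periods, which arises when $\Delta$ contains a cycle or a curve of positive genus.

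Two restrictions remain. On curves of infinite length the inequality for $W$ gives no bound, and Theorem \ref{main} says nothing about the singularities reached in this way. For equations of higher order the leaves in the polar divisor need not be algebraic curves, so the argument of Section \ref{integral} does not apply to them as it stands.

\begin{thebibliography}{99}
\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, {\it Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, Boston, 1988
\bibitem{cs} C. Camacho and P. Sad, {\it Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. {\bf 115} (1982), 579--595
\bibitem{dk1} M. Dell'Atti and T. Kecker, {\it Geometric approach for the identification of Hamiltonian systems of quasi-Painlev\'e type}, arXiv:2402.19053
\bibitem{dk2} M. Dell'Atti and T. Kecker, {\it Spaces of initial conditions for quartic Hamiltonian systems of Painlev\'e and quasi-Painlev\'e type}, arXiv:2412.17135
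\bibitem{fh1} G. Filipuk and R. G. Halburd, {\it Movable algebraic singularities of second-order ordinary differential equations}, J. Math. Phys. {\bf 50} (2009), 023509
\bibitem{fh2} G. Filipuk and R. G. Halburd, {\it Movable singularities of equations of Li\'enard type}, Comput. Methods Funct. Theory {\bf 9} (2009), 551--563
\bibitem{fh3} G. Filipuk and R. G. Halburd, {\it Rational ODEs with movable algebraic singularities}, Stud. Appl. Math. {\bf 123} (2009), 17--36
\bibitem{fs} G. Filipuk and A. Stokes, {\it On Hamiltonian structures of quasi-Painlev\'e equations}, J. Phys. A {\bf 56} (2023), 495205
\bibitem{fine} H. B. Fine, {\it On the functions defined by differential equations, with an extension of the Puiseux polygon construction to these equations}, Amer. J. Math. {\bf 11} (1889), 317--328
\bibitem{guillot} A. Guillot, {\it Meromorphic vector fields with single-valued solutions on complex surfaces}, Adv. Math. {\bf 354} (2019), 106742
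\bibitem{gr} A. Guillot and J. Rebelo, {\it Semicomplete meromorphic vector fields on complex surfaces}, J. Reine Angew. Math. {\bf 667} (2012), 27--65
\bibitem{kecker} T. Kecker, {\it Polynomial Hamiltonian systems with movable algebraic singularities}, J. Anal. Math. {\bf 129} (2016), 197--218
\bibitem{kf} T. Kecker and G. Filipuk, {\it Regularising transformations for complex differential equations with movable algebraic singularities}, Math. Phys. Anal. Geom. {\bf 25} (2022), 9
\bibitem{kimura} T. Kimura, {\it Sur les points singuliers essentiels mobiles des \'equations diff\'erentielles du second ordre}, Comment. Math. Univ. St. Paul. {\bf 5} (1956), 81--94
\bibitem{mm} J.-F. Mattei and R. Moussu, {\it Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 469--523
\bibitem{mp} M. McQuillan and D. Panazzolo, {\it Almost \'etale resolution of foliations}, J. Differential Geom. {\bf 95} (2013), 279--319
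\bibitem{murata} Y. Murata, {\it On fixed and movable singularities of systems of rational differential equations of order $n$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 35} (1988), 439--506
\bibitem{okamoto} K. Okamoto, {\it Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e}, Japan. J. Math. {\bf 5} (1979), 1--79
\bibitem{painleve} P. Painlev\'e, {\it Le\c{c}ons sur la th\'eorie analytique des \'equations diff\'erentielles, profess\'ees \`a Stockholm}, Hermann, Paris, 1897
\bibitem{seidenberg} A. Seidenberg, {\it Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. {\bf 90} (1968), 248--269
\bibitem{shimomura2} S. Shimomura, {\it A class of differential equations of PI-type with the quasi-Painlev\'e property}, Ann. Mat. Pura Appl. {\bf 186} (2007), 267--280
\bibitem{shimomura3} S. Shimomura, {\it Nonlinear differential equations of second Painlev\'e type with the quasi-Painlev\'e property along a rectifiable curve}, Tohoku Math. J. {\bf 60} (2008), 581--595
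\bibitem{smith} R. A. Smith, {\it On the singularities in the complex plane of solutions of $y''+y'f(y)+g(y)=P(x)$}, Proc. London Math. Soc. {\bf 3} (1953), 498--512
\bibitem{ueda} T. Ueda, {\it On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. {\bf 22} (1983), 583--607
\end{thebibliography}

\end{document}
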